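\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ot}{\leftarrow}
\newcommand{\fm}{\mathfrak{m}}

\title{Classification of toric Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Gaussian graphical models are toric. By locating a maximal torus in the symmetry group of a model, we show that a vanishing ideal that becomes binomial after a linear or polynomial change of coordinates was binomial to begin with. For a mixed graph without multiple edges, this happens exactly when any two non-adjacent vertices are separated by at most one vertex. This answers a question of Kahle and Vill and proves the shortest trek conjecture of Misra and Sullivant. For directed acyclic graphs we confirm their prediction that the toric ideals are precisely those generated in degree at most two, and we disprove their conjecture that all toric graphs arise from three gluing operations.
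\end{abstract}

\maketitle

\section{Introduction}

When a statistical model has a monomial parametrization, questions about its equations and its singularities become questions about lattice points. It is therefore natural to ask which Gaussian graphical models are toric. Sullivant \cite{Sul} showed that directed trees give toric models. Among undirected graphs, those with a binomial vanishing ideal are the block graphs \cite{MS1,BDM}. For directed acyclic graphs (DAGs), Misra and Sullivant \cite{MS2} constructed families of toric models and left the classification as a series of conjectures.

A model might also be toric in less obvious coordinates. Maraj and Pal \cite{MP} ruled this out for the undirected four-cycle by computing a Lie algebra of symmetries. Kahle and Vill \cite{KV} gave a general algorithm, found no hidden toric structure for undirected graphs on up to five vertices, and asked for a characterization. A randomized polynomial-time test for individual models appears in \cite{BDGMM}. In this paper we solve the classification problem, allowing all changes of coordinates and a class of graphs that contains both the undirected and the directed ones.

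A \emph{mixed graph} $\cH$ has vertex set $[m]=\{1,\ldots,m\}$ and a set $E$ of edges, each of the form $i-j$, $i\to j$ or $i\leftrightarrow j$. Throughout, there are no loops and any two vertices are joined by at most one edge. Directed cycles are allowed. The model $M(\cH)$ consists of the covariance matrices
\begin{equation}\label{eq:model}
\Sigma\;=\;(\Omega-B)^{-T}(\Omega+\Phi)(\Omega-B)^{-1}.
\end{equation}
Here the real matrix $\Omega$ is symmetric and supported on the diagonal and the undirected edges, $\Phi$ is symmetric and supported on the bidirected edges, and $B_{ij}=0$ unless $i\to j$. We require that $\Omega$ and $\Omega+\Phi$ be positive definite and that $\Omega-B$ be invertible. Let $X(\cH)$ be the Zariski closure of $M(\cH)$ in the space $\cS_m$ of complex symmetric $m\times m$ matrices, and let $I(\cH)\subseteq\C[\sigma_{ij}]$ be its ideal. Since \eqref{eq:model} is a rational map on an open subset of a vector space, $X(\cH)$ is irreducible.

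\begin{rem}
With $\Lambda=B\Omega^{-1}$ and $\Psi=\Omega^{-1}+\Omega^{-1}\Phi\Omega^{-1}$, formula \eqref{eq:model} reads $\Sigma=(I-\Lambda)^{-T}\Psi(I-\Lambda)^{-1}$. Thus $M(\cH)$ is the usual model when $\cH$ is an undirected graph, a DAG, a chain graph in the Lauritzen--Wermuth--Frydenberg sense \cite{Lau}, or an ancestral graph \cite{RS}. If there are no undirected edges, it is the linear structural equation model of $\cH$, possibly with feedback and correlated errors.
\end{rem}

We call a variety \emph{toric} if an algebraic torus acts on it with a dense orbit. The action need not be linear and the variety need not be normal. In particular, $X(\cH)$ is toric if $I(\cH)$ is generated by binomials after any invertible polynomial change of coordinates.

\begin{exmp}\label{ex:intro}
For the DAG with arrows $1\to3$, $2\to3$ and $3\to4$, the ideal is generated by $\sigma_{12}$ and the $2\times2$ minors of the submatrix $\Sigma[\{1,2,3\},\{3,4\}]$, so it is binomial. After adding the arrow $2\to4$, the generators are $\sigma_{12}$ and $\det\Sigma[\{1,2,3\},\{2,3,4\}]$; see \cite[Section 2]{MS2}. Our results show that the second variety is not isomorphic to any toric variety.
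\end{exmp}

\subsection{The symmetry group and toric models}

Our starting point is an idea of Draisma, Kuhnt and Zwiernik \cite{DKZ}, developed for chain graphs by Draisma and Zwiernik \cite{DZ}. The stabilizer of a graphical model in $\GL_m$ contains the torus $D$ of invertible diagonal matrices, acting by $\Sigma\mapsto d\Sigma d$. The weights of $D$ reduce the study of that stabilizer to finitely many questions, which are then decided by vanishing subdeterminants. We apply this to the much larger group
\begin{equation}\label{eq:G}
G\;:=\;\{g\in\GL(\cS_m):\ gX=X\}
\end{equation}
of all linear symmetries of a variety $X\subseteq\cS_m$. The first result does not involve a graph.

\begin{thm}\label{th:rigid}
Let $X\subseteq\cS_m$ be an irreducible closed subvariety that is stable under $D$. Then $X$ is toric if and only if its ideal is generated by binomials in the coordinates $\sigma_{ij}$.
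\end{thm}

The second result is the classification. Treks and separation are defined in Section~\ref{sec:treks}. For undirected graphs separation has its ordinary meaning, and for DAGs it is $d$-separation. Suppose that any two vertices $i,j$ are joined by at most one shortest trek $\tau_{ij}$, where $\tau_{ii}$ is the trivial trek. Then the \emph{shortest trek map} is the homomorphism
\[
\psi:\C[\sigma_{ij}]\to\C[s_i,r_e:\ i\in[m],\,e\in E],\qquad
\sigma_{ij}\mapsto s_is_j\prod_{e\in\tau_{ij}}r_e,
\]
with $\psi(\sigma_{ij})=0$ if no trek joins $i$ and $j$. For DAGs this is the map of \cite{MS2}, after substituting $a_i=s_i^2$ and $\lambda_{kl}=r_{kl}s_l/s_k$ for the variables used there.

\begin{thm}\label{th:main}
For a mixed graph $\cH$ the following are equivalent.
\begin{itemize}
\item[(a)] The variety $X(\cH)$ is toric.
\item[(b)] The ideal $I(\cH)$ is generated by binomials.
\item[(c)] Shortest treks in $\cH$ are unique, and $I(\cH)=\ker\psi$.
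\item[(d)] Any two non-adjacent vertices are either joined by no trek or separated by a single vertex.
\end{itemize}
\end{thm}

For undirected graphs, (d) says that $\cH$ is a block graph, and the equivalence with (a) answers the question in \cite{KV}. For DAGs, the equivalence of (b) and (c) and the necessity of (d) were conjectured in \cite[Section 6]{MS2}. Condition (d) can be checked in polynomial time by graph searches.

\subsection{Equations of toric DAG models}

Misra and Sullivant also predicted that (c) holds for a DAG exactly when the ideal is generated in degree at most two, and they asked when $\ker\psi$, the vanishing ideal and the conditional independence ideal all agree \cite[Section 2]{MS2}. Recall that the last of these is generated by the minors of size $|C|+1$ of $\Sigma[A\cup C,A'\cup C]$, where $C$ $d$-separates $A$ from $A'$.

\begin{thm}\label{th:dag}
Let $\cH$ be a DAG. Then $X(\cH)$ is toric if and only if $I(\cH)$ is generated in degree at most two. In that case $I(\cH)$ equals the conditional independence ideal, and it is generated by the statements with $|C|\leq1$. Moreover, $X(\cH)$ is then normal and Cohen--Macaulay.
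\end{thm}

This extends the results of \cite{Sul} on trees to all toric DAGs. It fails in the presence of bidirected edges, where generators of any degree occur (Example~\ref{ex:degree}). Finally, it is conjectured in \cite[Section 6]{MS2} that every toric DAG is built from complete DAGs by three operations. Proposition~\ref{prop:counter} gives a counterexample on $25$ vertices.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects what we need about treks and toric varieties. In Section~\ref{sec:subdet} we expand covariances in treks and decide when a conditional covariance given one variable vanishes. Section~\ref{sec:group} locates a maximal torus of $G$ and proves Theorems~\ref{th:rigid} and~\ref{th:main}. Theorem~\ref{th:dag} is proved in Section~\ref{sec:dag}, and Section~\ref{sec:examples} is devoted to examples. The Appendix shows that non-linear torus actions can be replaced by linear ones.

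\section{Preliminaries}\label{sec:prelim}

\subsection{Treks and separation}\label{sec:treks}

A \emph{walk} is a sequence $(v_0,\ldots,v_r)$ of vertices, $r\geq0$, in which consecutive vertices are adjacent. It is a \emph{path} if the vertices are distinct. An edge of a walk is \emph{forward} if it has an arrowhead at its later end, and \emph{backward} if it has an arrowhead at its earlier end. So a bidirected edge is both, and an undirected edge is neither.

\begin{defn}
A \emph{trek} is a walk in which no forward edge is followed, at any later position, by a backward edge.
\end{defn}

In a DAG a trek is a walk without a \emph{collider} $a\to v\ot b$. Subwalks and reversals of treks are treks. We use three further facts, all immediate from the definition.
\begin{itemize}
\item[(T1)] A trek followed by a walk without backward edges is a trek.
\item[(T2)] If a trek has at least two edges, then, after reversing it if necessary, its last edge is not backward.
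\item[(T3)] Deleting a closed subwalk from a trek leaves a trek. Hence shortest treks are paths.
\end{itemize}

\begin{defn}\label{def:sep}
Let $i,j,k$ be distinct vertices. An \emph{approach} from $i$ to $k$ is a trek from $i$ to $k$ that visits $k$ only at its end. We say that $k$ \emph{separates} $i$ and $j$ if
\begin{itemize}
\item[(S1)] every trek from $i$ to $j$ visits $k$; and
\item[(S2)] for at least one $a\in\{i,j\}$, no approach from $a$ to $k$ has a forward edge.
\end{itemize}
\end{defn}

In a DAG, (S1) and (S2) together exclude exactly the walks from $i$ to $j$ whose colliders are their visits to $k$. This is the walk formulation of $d$-separation by $\{k\}$.

\subsection{Toric varieties}

A \emph{binomial} is a polynomial with at most two terms. The following is standard; see \cite[Corollary 2.6]{ES}.

\begin{prop}\label{prop:binomial}
The ideal of an irreducible variety $X\subseteq\C^N$ is generated by binomials if and only if $X$ is the closure of an orbit of a torus of diagonal matrices. Equivalently, $X$ is the closure of the image of a map $t\mapsto(c_1t^{a_1},\ldots,c_Nt^{a_N})$ on a torus, where some constants $c_l$ may be zero.
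\end{prop}

A variety is a \emph{cone} if it is closed under multiplication by scalars.

\begin{lem}\label{lem:linear}
Let $X$ be an irreducible cone in a vector space $W$. If $X$ is toric, then some torus in $\GL(W)$ preserves $X$ and has a dense orbit in it.
\end{lem}

We prove this in the Appendix.

\section{Subdeterminants of covariance matrices}\label{sec:subdet}

Replacing $(\Omega,B,\Phi)$ by $(d\Omega d,dBd,d\Phi d)$ in \eqref{eq:model} replaces $\Sigma$ by $d^{-1}\Sigma d^{-1}$. So $M(\cH)$ is stable under positive diagonal matrices, and $X(\cH)$ is stable under $D$. We use this to normalize the diagonal of $\Omega$. Write $\Omega=I-U$ with $U$ zero on the diagonal, and let $\theta_e$ be the entry of $U$, $B$ or $\Phi$ that belongs to the edge $e$. For $\theta$ near $0$ this defines a matrix $\Sigma(\theta)\in M(\cH)$.

The matrices $d\Sigma(\theta)d$, with $d$ positive and $\theta$ small, come from a non-empty open set of parameters, so they are Zariski dense in $X(\cH)$. In particular, a polynomial that is a weight vector for $D$ lies in $I(\cH)$ if and only if it vanishes on $\Sigma(\theta)$ identically in $\theta$.

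For a walk $\tau$ let $\theta^\tau$ be the product of the $\theta_e$ over its edges, with multiplicity. We have the following form of the trek rule.

\begin{lem}\label{lem:trek}
As a convergent power series, $\sigma_{ij}(\theta)=\sum_\tau\theta^\tau$, where $\tau$ runs over all treks from $i$ to $j$.
\end{lem}

\begin{proof}
The matrix $F=(I-U-B)^{-1}$ enumerates the walks without backward edges, and $F^T$ those without forward edges. A trek has at most one bidirected edge, and the treks that have one are enumerated by $F^T\Phi F$. Cut any other trek at its last backward edge, if there is one. This shows that the other treks are enumerated by
\[
F+F^TB^TF=F^T(F^{-T}+B^T)F=F^T\Omega F.
\]
The total is $F^T(\Omega+\Phi)F=\Sigma(\theta)$.
\end{proof}

Thus $\sigma_{ij}\in I(\cH)$ if and only if no trek joins $i$ and $j$. Otherwise $\sigma_{ij}(\theta)$ vanishes at $0$ to order $\ell(i,j)$, the length of a shortest trek. Let $\rho_{ij}=\sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$ be the correlations, viewed as power series in $\theta$. For an edge $e$ between $i$ and $j$ we write $\sigma_e$ and $\rho_e$ for $\sigma_{ij}$ and $\rho_{ij}$.

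\begin{lem}\label{lem:coords}
The series $\rho_e$, $e\in E$, are local analytic coordinates at $\theta=0$. The lowest-order part of $\rho_{ij}$ is the sum of $\theta^\tau$ over the shortest treks from $i$ to $j$. The functions $\sigma_{kk}$, $k\in[m]$, and $\sigma_e$, $e\in E$, are algebraically independent on $X(\cH)$, and $\dim X(\cH)=m+|E|$.
\end{lem}

\begin{proof}
There are no loops or multiple edges, so $\sigma_{kk}(\theta)=1+O(\theta^2)$ and $\sigma_e(\theta)=\theta_e+O(\theta^2)$. This gives the first two statements. It also shows that the diagonal and edge entries of $d\Sigma(\theta)d$ have an invertible Jacobian at $(d,\theta)=(I,0)$, so they are algebraically independent. The dimension is at most the number $m+|E|$ of parameters.
\end{proof}

The next proposition is a case of trek separation \cite{STD}, proved here for all the graphs that we consider. It says that $k$ separates $i$ and $j$ exactly when the $i$-th and $j$-th variables are independent given the $k$-th throughout the model.

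\begin{prop}\label{prop:minor}
For distinct $i,j,k$, the minor $\sigma_{ij}\sigma_{kk}-\sigma_{ik}\sigma_{kj}$ lies in $I(\cH)$ if and only if $k$ separates $i$ and $j$.
\end{prop}

\begin{proof}
Let $f$ be the sum of $\theta^\tau$ over the treks from $i$ to $j$ that avoid $k$. For $a\in\{i,j\}$ let $h_a$ be the sum over the approaches from $a$ to $k$ that have a forward edge, and $t_a$ the sum over the remaining approaches. Then $k$ separates $i$ and $j$ if and only if $f=0$ and $h_ih_j=0$.

Grade power series by their degree in the parameters of the edges at $k$. An approach from $i$ followed by the reverse of an approach from $j$ is a trek unless both approaches have a forward edge. Hence
\[
\sigma_{ij}=f+(t_it_j+t_ih_j+h_it_j)+\cdots,\qquad
\sigma_{ak}=(t_a+h_a)+\cdots,\qquad \sigma_{kk}=1+\cdots,
\]
where the omitted terms have degree at least $4$, $3$ and $2$, respectively. The part of degree $0$ of the minor is $f$. If $f=0$, then the part of degree $2$ is $-h_ih_j$. So the minor vanishes only if $k$ separates $i$ and $j$.

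Conversely, suppose that $f=0$ and, say, $h_j=0$. Cut a trek from $i$ or from $k$ to $j$ at its last visit to $k$. The final piece is a reversed approach without backward edges, and by (T1) it can follow any trek that ends at $k$. Therefore $\sigma_{ij}=\sigma_{ik}t_j$ and $\sigma_{kj}=\sigma_{kk}t_j$, and the minor vanishes.
\end{proof}

\section{The group $G$}\label{sec:group}

\subsection{A maximal torus}

Let $X$ be as in Theorem~\ref{th:rigid} and let $G$ be the linear algebraic group \eqref{eq:G}. The image of $D$ in $\GL(\cS_m)$ is a torus in $G$.

\begin{prop}\label{prop:torus}
Every torus $T\subseteq G$ that contains the image of $D$ acts diagonally in the coordinates $\sigma_{ij}$.
\end{prop}

\begin{proof}
The torus $D$ acts on the coordinate axis of $\sigma_{ij}$ by the character $d_id_j$. These characters are distinct for distinct pairs $i\leq j$, so the weight spaces of $D$ in $\cS_m$ are the coordinate axes. Since $T$ commutes with $D$, it preserves each of them.
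\end{proof}

We combine this with the conjugacy of maximal tori \cite[Corollary 11.3]{Bor}, a tool used for related purposes in \cite{Gub,KV}.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
If the ideal is binomial, then $X$ is toric by Proposition~\ref{prop:binomial}. Suppose that $X$ is toric. The image of $D$ contains the non-zero scalars, so $X$ is a cone. By Lemma~\ref{lem:linear}, some torus $T'\subseteq G$ has a dense orbit in $X$. Choose a maximal torus $T$ of $G$ that contains the image of $D$. It contains a conjugate of $T'$ by an element of $G$, so it too has a dense orbit in $X$. By Proposition~\ref{prop:torus} it is diagonal, and Proposition~\ref{prop:binomial} applies.
\end{proof}

\begin{rem}
Theorem~\ref{th:rigid} also covers models with hidden variables or multiple edges, and varieties of concentration matrices, although we give no graphical criterion for those. Stability under $D$ cannot be dropped: some colored graphical models are binomial only after a linear change of coordinates \cite{BDGMM}.
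\end{rem}

\subsection{Graphs with a dense orbit}

We now take $X=X(\cH)$.

\begin{lem}\label{lem:sufficient}
Suppose that for any two non-adjacent vertices $i,j$ the ideal $I(\cH)$ contains either $\sigma_{ij}$ or a polynomial $\sigma_{ij}\sigma_{kk}-c\,\sigma_{ik}\sigma_{kj}$ with $k\notin\{i,j\}$ and $c\in\C$. Then $I(\cH)$ is generated by binomials.
\end{lem}

\begin{proof}
Let $i,j$ be non-adjacent with $\sigma_{ij}\notin I(\cH)$. Then $\sigma_{ij}=c\,\sigma_{ik}\sigma_{kj}/\sigma_{kk}$ on $X(\cH)$, and all factors are non-zero. Comparing orders of vanishing gives $\ell(i,j)=\ell(i,k)+\ell(k,j)$, with both summands positive. By induction on $\ell(i,j)$, every coordinate on $X(\cH)$ is a constant multiple of a Laurent monomial in the $\sigma_{kk}$ and $\sigma_e$. So $X(\cH)$ lies in the closure of the image of a monomial map on a torus of dimension $m+|E|$. By Lemma~\ref{lem:coords} it equals that closure, and we conclude by Proposition~\ref{prop:binomial}.
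\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Conditions (a) and (b) are equivalent by Theorem~\ref{th:rigid}. Condition (d) implies (b) by Proposition~\ref{prop:minor} and Lemma~\ref{lem:sufficient}.

Assume (b). By Proposition~\ref{prop:binomial}, $X(\cH)$ is the closure of an orbit of a diagonal torus, and on that orbit each coordinate is a constant times a character. Characters are algebraically independent if and only if they are linearly independent over $\mathbb{Z}$. So by Lemma~\ref{lem:coords} the characters of the $\sigma_{kk}$ and $\sigma_e$ are independent, and the character of any other non-zero coordinate depends on them. Thus, if distinct $i$ and $j$ are joined by a trek, then
\[
\sigma_{ij}^N=c\prod_{k}\sigma_{kk}^{a_k}\prod_{e}\sigma_e^{b_e}\qquad\text{on }X(\cH),
\]
for some $N\geq1$, $c\neq0$ and integers $a_k,b_e$. The correlation matrix of $\Sigma(\theta)$ lies in $X(\cH)$, and therefore $\rho_{ij}^N=c\prod_e\rho_e^{b_e}$.

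The ring of convergent power series in $\theta$ is factorial, and the $\rho_e$ are pairwise non-associate primes in it by Lemma~\ref{lem:coords}. It follows that $b_e=Nn_e$ with $n_e\geq0$, and that $\rho_{ij}=u\prod_e\rho_e^{n_e}$ for a unit $u$. As $u^N=c$, this unit is a constant. Comparing lowest-order parts, we find
\[
\sum_{\tau\text{ shortest trek from $i$ to $j$}}\theta^\tau\;=\;u\prod_e\theta_e^{n_e}.
\]
Shortest treks are paths, and distinct paths from $i$ to $j$ have distinct edge sets. Hence there is exactly one shortest trek $\tau_{ij}$, we have $u=1$, and $\rho_{ij}=\prod_{e\in\tau_{ij}}\rho_e$. So on the dense set of matrices $d\Sigma(\theta)d$ each $\sigma_{ij}$ is the value of $\psi(\sigma_{ij})$ at $s_k=\sqrt{\sigma_{kk}}$, $r_e=\rho_e$. These values of $(s,r)$ fill an open subset of $\mathbb{R}^{m+|E|}$, which gives $I(\cH)=\ker\psi$. This proves (c).

Assume (c), and let $i,j$ be non-adjacent and joined by a trek. By (T2) we may assume that the last edge of $\tau_{ij}$, from $k$ to $j$ say, is not backward. By (T1) this edge extends every trek from $i$ to $k$. So the rest of $\tau_{ij}$ is a shortest trek from $i$ to $k$, that is, it equals $\tau_{ik}$. Then $\sigma_{ij}\sigma_{kk}-\sigma_{ik}\sigma_{kj}\in\ker\psi$, and $k$ separates $i$ and $j$ by Proposition~\ref{prop:minor}. This proves (d).
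\end{proof}

\section{Equations for DAG models}\label{sec:dag}

In this section $\cH$ is a DAG. We begin with the easier direction of Theorem~\ref{th:dag}.

\begin{prop}\label{prop:quadratic}
If $I(\cH)$ is generated in degree at most two, then $X(\cH)$ is toric.
\end{prop}

\begin{proof}
Since $I(\cH)$ is stable under $D$, we can choose generators of degree at most two that are weight vectors. Let $i,j$ be non-adjacent, named so that $i$ is not a descendant of $j$, and let $C$ be the set of parents of $j$. By the local Markov property, $I(\cH)$ contains $\det\Sigma[\{i\}\cup C,\{j\}\cup C]$, in which the monomial $\sigma_{ij}\prod_{k\in C}\sigma_{kk}$ occurs. So some generator $g$ contains a monomial that divides this one.

That monomial cannot be a product of diagonal variables only. Indeed, it would be the only such product of its weight, and $g$ would not vanish at the identity matrix, which lies in $X(\cH)$. So it is $\sigma_{ij}$, or $\sigma_{ij}\sigma_{kk}$ with $k\in C$. The first is the only monomial of its weight, and the second shares its weight only with $\sigma_{ik}\sigma_{kj}$. Now apply Lemma~\ref{lem:sufficient}.
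\end{proof}

For the rest of the section we assume that $\cH$ satisfies the conditions of Theorem~\ref{th:main}. We call the shortest treks \emph{geodesics}. We first show that they can be recognized locally.

\begin{defn}
A walk $(a,v,b)$ is \emph{straight} if $a$ and $b$ are distinct and non-adjacent and $v$ is not a collider. An arbitrary walk is \emph{straight} if all its subwalks with two edges are straight.
\end{defn}

\begin{lem}\label{lem:straight}
A walk is a geodesic if and only if it is straight. Every inner vertex of a geodesic separates its endpoints.
\end{lem}

\begin{proof}
A geodesic is a path without colliders. Suppose that it has a subwalk $(a,v,b)$ with $a$ and $b$ adjacent, say $a\to b$. Replacing this subwalk by the arrow gives a shorter walk, which must then have a collider at $b$. So the geodesic leaves $b$ by a backward edge, and its earlier edges $a\ot v\ot b$ are backward too. This gives a directed cycle, a contradiction. Hence geodesics are straight.

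For the converse let $\pi=(v_0,\ldots,v_r)$ be straight, and hence a trek. We use induction on $r$, the cases $r\leq1$ being clear. Let $r\geq2$, so that all proper subwalks of $\pi$ are geodesics. We claim that $v_0$ and $v_r$ are distinct and non-adjacent. For $r=2$ this holds by definition, so let $r\geq3$. The geodesic $(v_0,\ldots,v_{r-1})$ has at least two edges, so $v_0$ is not adjacent to $v_{r-1}$, and $v_0\neq v_r$. If $v_0$ and $v_r$ are adjacent, say $v_0\to v_r$, then $(v_1,v_0,v_r)$ is a trek. It is no longer than the geodesic $(v_1,\ldots,v_r)$ and differs from it, because $v_0\neq v_2$. This contradicts uniqueness and proves the claim.

By (d), some vertex $k$ separates $v_0$ and $v_r$, and by (S1) it is an inner vertex of $\pi$. The minor $\sigma_{v_0v_r}\sigma_{kk}-\sigma_{v_0k}\sigma_{kv_r}$ lies in $\ker\psi$, so $\ell(v_0,v_r)=\ell(v_0,k)+\ell(k,v_r)=r$. Thus $\pi$ is a geodesic.

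Finally, an inner vertex $k$ cuts a geodesic $\tau_{ij}$ into two straight walks, which are therefore $\tau_{ik}$ and $\tau_{kj}$. Then $\sigma_{ij}\sigma_{kk}-\sigma_{ik}\sigma_{kj}\in\ker\psi$, and Proposition~\ref{prop:minor} gives the last statement.
\end{proof}

We use this to describe the fibres of $\psi$ by perfect matchings. Fix a monomial $\mu=\prod_vs_v^{p_v}\prod_er_e^{n_e}$, and take $n_e$ copies of each edge $e$. The \emph{slots} at a vertex $v$ are the copies of the edges at $v$, together with $p_v$ additional \emph{end slots}. Two distinct slots at $v$ are \emph{compatible} if one of them is an end slot, or if their edges form a straight walk $(a,v,b)$. Let $\Gamma_v$ be the graph on the slots at $v$ in which adjacency, written $\sim$, is compatibility.

Suppose that a perfect matching is chosen in every $\Gamma_v$. Joining matched slots links the edge copies into straight walks that run from an end slot to an end slot. Two end slots matched with each other give a trivial walk. No closed circuit can arise, because going round it twice would give a straight walk that is not a path. So we obtain a multiset of geodesics $\tau_{ij}$, and the product of the corresponding variables $\sigma_{ij}$ is mapped to $\mu$ by $\psi$. Conversely, since geodesics are straight, every monomial mapped to $\mu$ arises in this way.

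\begin{lem}\label{lem:local}
Each graph $\Gamma_v$ has the following property.
\begin{itemize}
\item[$(*)$] If $ab$ and $cd$ are disjoint edges with $a\not\sim c$ and $b\not\sim d$, then $a\sim d$ and $b\sim c$.
\end{itemize}
\end{lem}

\begin{proof}
None of $a,b,c,d$ is an end slot, since each is incompatible with another slot. We name each of the slots that are edge copies by the neighbour of $v$ to which it leads. We claim that
\begin{equation}\label{eq:claim}
x\sim z,\quad x\not\sim y,\quad y\not\sim z\qquad\Longrightarrow\qquad x\to y\ot z\ \text{ in }\cH.
\end{equation}
The hypotheses force $x,y,z$ to be distinct vertices. By Lemma~\ref{lem:straight}, $v$ separates $x$ and $z$. Since $(x,v,z)$ has no collider, we may assume that $v\to z$. Then $y\not\sim z$ means that $y$ and $z$ are adjacent in $\cH$. If $x$ and $y$ were not adjacent in $\cH$, then $x\not\sim y$ would mean $x\to v\ot y$. In that case $(x,v)$ and $(z,y,v)$ would both be approaches with a forward edge, contrary to (S2). So $(x,y,z)$ is a walk. It avoids $v$, so by (S1) it is not a trek. This proves \eqref{eq:claim}.

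Now suppose that $a\not\sim d$. Applying \eqref{eq:claim} to $(b,d,a)$ gives $a\to d$, and applying it to $(d,a,c)$ gives $d\to a$. This is impossible, so $a\sim d$. By symmetry $b\sim c$.
\end{proof}

A \emph{switch} in a perfect matching replaces two of its edges by two other edges on the same four vertices. The next lemma is in the spirit of the criterion of Ohsugi and Hibi \cite{OH2} for quadratic toric ideals of graphs.

\begin{lem}\label{lem:switch}
In a graph with property $(*)$, any two perfect matchings are connected by switches.
\end{lem}

\begin{proof}
Property $(*)$ passes to induced subgraphs. By induction on the number of vertices, it suffices to make two distinct perfect matchings $M$ and $M'$ share an edge. Choose an alternating cycle $w_0,w_1,\ldots,w_{2q-1}$ with $w_0w_1\in M$, and read indices modulo $2q$.

Suppose that $w_l\sim w_{l+3}$ for some $l$; this always holds if $q=2$. In the matching that contains $w_lw_{l+1}$ and $w_{l+2}w_{l+3}$, switch these edges to $w_lw_{l+3}$ and $w_{l+1}w_{l+2}$. The last edge belongs to the other matching.

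Otherwise $q\geq3$, and $(*)$ applied to $w_lw_{l+1}$ and $w_{l+3}w_{l+4}$ gives $w_{l+1}\sim w_{l+3}$ for every $l$. In $M$ switch $w_0w_1,w_2w_3$ to $w_0w_2,w_1w_3$. In $M'$ switch $w_1w_2,w_3w_4$ to $w_1w_3,w_2w_4$. Both matchings now contain $w_1w_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dag}]
In view of Proposition~\ref{prop:quadratic}, we may keep the assumption that $X(\cH)$ is toric. Let $J\subseteq I(\cH)$ be the ideal generated by the conditional independence statements with $|C|\leq1$. It is generated in degree at most two, and it contains all variables mapped to zero by $\psi$. To prove $J=\ker\psi$, we must show that two monomials with the same non-zero image $\mu$ are congruent modulo $J$.

Both monomials come from perfect matchings of the graphs $\Gamma_v$. By Lemmas~\ref{lem:local} and~\ref{lem:switch}, we may assume that these matchings differ by one switch at one vertex $v$. A geodesic visits $v$ at most once, so the switch involves two geodesics. It cuts them at $v$ and rejoins the four pieces, replacing $\tau_{ij},\tau_{kl}$ by $\tau_{ik},\tau_{jl}$, say. The two monomials therefore differ by a multiple of
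\[
\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}.
\]
All four geodesics visit $v$. By Lemma~\ref{lem:straight}, $v$ separates every vertex of $A=\{i,l\}\setminus\{v\}$ from every vertex of $A'=\{j,k\}\setminus\{v\}$. The binomial above is zero or a $2\times2$ minor of $\Sigma[A\cup\{v\},A'\cup\{v\}]$, so it lies in $J$. Hence $J=I(\cH)$. The conditional independence ideal lies between these two ideals, so it equals both.

For normality we use the odd cycle argument of \cite{OH1}. Let $P$ be the semigroup of exponent vectors $(p,n)$ of the monomials in the image of $\psi$. A non-negative vector lies in $P$ if and only if all its graphs $\Gamma_v$ have perfect matchings. Suppose that $(p,n)$ lies in the group generated by $P$ and that a positive multiple of it lies in $P$. Then each $\Gamma_v$ has an even number of vertices, since this holds for the generators of $P$. A perfect matching for the multiple gives a fractional perfect matching of $\Gamma_v$, with loops allowed at the end slots.

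An extreme fractional perfect matching partitions the slots into edges, odd cycles and single end slots. The number of parts of odd size is even. Any two of them are joined by an edge, either by $(*)$ or because an end slot is compatible with every other slot. So the union of two odd parts has a perfect matching, and hence so does $\Gamma_v$. Thus $(p,n)\in P$, and the coordinate ring $\C[P]$ is normal. It is Cohen--Macaulay by Hochster's theorem on normal semigroup rings \cite{Hoc}.
\end{proof}

\section{Special graphs and examples}\label{sec:examples}

For an undirected graph, (S2) always holds and separation is the ordinary notion. Two vertices in the same connected component are non-adjacent and separated by a single vertex exactly when they lie in no common block. Recall that a \emph{block graph} is a graph all of whose blocks are complete.

\begin{cor}
The variety of an undirected Gaussian graphical model is toric if and only if the graph is a block graph.
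\end{cor}

In the second DAG of Example~\ref{ex:intro}, only $3$ could separate $1$ and $4$, but the approaches $1\to3$ and $4\ot2\to3$ violate (S2). The DAG with arrows from each of $p\geq1$ observed factors to each of $q\geq1$ responses is toric if and only if $p=1$ or $q=1$. A directed cycle is toric only if it has length three.

\begin{exmp}\label{ex:degree}
Let $q\geq3$. Take arrows $0\to i$ for $i=1,\ldots,2q$, and edges $i\leftrightarrow j$ for all distinct $i,j\geq1$ that are not consecutive modulo $2q$. The vertex $0$ separates every non-adjacent pair, so the model is toric. The monomial $\prod_{i\geq1}s_ir_{0i}$ is the image under $\psi$ of exactly two monomials,
\[
\sigma_{12}\sigma_{34}\cdots\sigma_{2q-1,2q}\qquad\text{and}\qquad\sigma_{23}\sigma_{45}\cdots\sigma_{2q,1}.
\]
They have no common factor, so their difference is a minimal generator of degree $q$. Hence Theorem~\ref{th:dag} does not extend to ancestral graphs.
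\end{exmp}

We end with the three operations of \cite{MS2}. \emph{Safe gluing} is a special kind of clique sum. \emph{Gluing at sinks} forms the union of two DAGs whose common vertices are sinks in both. \emph{Adding a sink} introduces a new vertex that is a child of all the others. The conjecture is that every toric DAG is complete or is obtained from smaller toric DAGs by one of these operations.

\begin{prop}\label{prop:counter}
There is a toric DAG on $25$ vertices that has no vertex adjacent to all the others, and whose skeleton remains connected after deleting any clique or any set of sinks. In particular, it is neither complete nor obtained from smaller DAGs by any of the three operations.
\end{prop}

\begin{proof}
The cyclic sequence $(c_1,\ldots,c_{10})=(1,2,3,4,5,1,3,5,2,4)$ is an Euler tour of the complete graph on five vertices. Take vertices $a_i,b_i$ for $i\in\mathbb{Z}/10$ and $x_1,\ldots,x_5$, with arrows
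\[
a_i\to b_i,\qquad a_i\to b_{i+1},\qquad b_i\to x_{c_i}.
\]
Every trek that is a path is contained in one of the ten paths
\[
x_{c_i}\ot b_i\ot a_i\to b_{i+1}\to x_{c_{i+1}}.
\]
Consecutive values of $c$ differ, and each pair of values occurs as $\{c_i,c_{i+1}\}$ exactly once. Hence any two vertices are joined by at most one trek that is a path. The simple trek parametrization is then monomial \cite[Section 2]{MS2}, so the DAG is toric.

The vertices $a_i,b_i$ form a cycle of length $20$ in the skeleton. The sinks are the $x_c$, and each has two parents on this cycle. So deleting sinks leaves a connected graph. The skeleton is bipartite, with the $b_i$ on one side, so a clique has at most two vertices and contains at most one $b_i$. After deleting a clique, the cycle is intact or has become a path, and every remaining sink still has a parent on it. Finally, every vertex has degree at most three.
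\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:linear}}

We may assume that $X$ spans $W$, since a linear action on the span extends trivially to a complement. Let a torus $T$ act on $X$ with a dense orbit. After dividing by the kernel of the action, we have $\dim T=\dim X$, because the stabilizer of a point of the dense orbit fixes that orbit pointwise.

The coordinate ring $R=\bigoplus_kR_k$ of $X$ is generated by $R_1=W^*$. Let $\fm$ be the ideal of the origin, so that the tangent space of $X$ at the origin is $W$. Let $H$ be the identity component of the stabilizer of the origin in $T$, and let $L\subseteq W$ be the tangent space of the orbit $T\cdot0$. Then
\[
\dim H+\dim L=\dim X.
\]

First we show that $X+L=X$. Every $w\in L$ is the value at the origin of a vector field that comes from the Lie algebra of $T$. This vector field is a derivation of $R$, and so is its homogeneous component of degree $-1$. That component sends $f\in R_1$ to $f(w)$, so it is induced by the directional derivative $\partial_w$. Hence $\partial_w$ preserves the ideal of $X$, and Taylor's formula gives $X+\C w=X$.

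Next, $H$ preserves $\fm$, so it acts on $\bigoplus_k\fm^k/\fm^{k+1}\cong R$ by graded automorphisms. This is a linear action on $W$ that preserves $X$, namely the action on the tangent space. It is faithful. Indeed, an element of $H$ that is trivial on $\fm/\fm^2$ is both unipotent and diagonalizable on every $R/\fm^k$. So it is trivial on all these quotients, and hence on $R$. Moreover, $H$ acts trivially on $L$, because $T$ is commutative and so $H$ fixes $T\cdot0$ pointwise.

Choose an $H$-stable complement $W'$ to $L$ in $W$. Then $X=L\times(X\cap W')$. Let $(\C^*)^{\dim L}$ act diagonally on $L$ in some basis, and trivially on $W'$. The torus $H\times(\C^*)^{\dim L}$ acts linearly and faithfully on $W$, preserves $X$, and has dimension $\dim X$. Since $X$ is irreducible and spans $W$, it contains a point all of whose coordinates in a basis of weight vectors are non-zero. This point has trivial stabilizer, so its orbit is dense in $X$. \qed

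\end{document}
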